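\documentclass{article}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\begin{document}

\title{Hodge theory of matrix Airy integrals over noncommutative parameters.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We attach to every quantum $A_\infty$-algebra a family of twisted de Rham
lattices parametrized by the odd matrices $\Xi\in q(N)$, and prove that it
factorizes whenever the spectrum of $\Xi^2$ splits. For generic $\Xi$ it is
identified, together with its semi-infinite Hodge filtration, with the lattice
of an abelian model. This gives a Hodge theory over noncommutative parameters,
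as asked for by Barannikov, and reduces his higher dimensional matrix Airy
integrals to integrals over diagonal matrices. We also determine the graph
cocycles of all finite-dimensional unital superalgebras with a homotopy
invertible odd derivation. Only the blocks $q(N)$ contribute. In particular,
the asymptotic expansions of the $gl(N|N)$-integrals are trivial.
\end{abstract}

The matrix Airy function of \cite{K1} is an integral over $N\times N$ matrices,
and yet it is a determinant made of integrals in one variable. Barannikov
\cite{B2},\cite{B} has embedded it in a large family. Let $V$ be a super vector
space with an even scalar product and let $S$ be a solution of the
noncommutative Batalin-Vilkovisky equation of \cite{B1}, that is, a quantum
$A_\infty$-structure on $V$. The corresponding integral is
\begin{equation}
\int \exp \frac{1}{\hbar}\Big(-\frac12\langle[\Xi,X],X\rangle+S_q(X)\Big)\,dX .
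\label{int}
\end{equation}
Here $X$ runs over a Lagrangian subspace of $q(N)\otimes\Pi V$, and the
parameter $\Xi$ is an odd element of the queer matrix algebra $q(N)$. For an odd
scalar product, $gl(N|N)$ takes the place of $q(N)$. Periods which depend on
commuting parameters are governed by variations of semi-infinite Hodge
structures \cite{B0}. The problem of finding the corresponding theory for
(\ref{int}) is posed in \cite{B}.

We construct such a theory. Its basic object is a module $H_N$ over the
functions of $\hbar$ and of the conjugacy class of $\Xi$, which plays the role
of the Brieskorn lattice. The main result, theorem \ref{main}, says that if
$\Xi$ is a direct sum of blocks whose squares have disjoint spectra, then an
explicit finite Berezin integral identifies the lattice with that of the block
diagonal model. This holds for every solution $S$ and does not require inverting
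$\hbar$, so it identifies the Hodge filtrations and not only the spaces of
periods. When $S$ consists of single traces, the generic part of $H_N$ is the
$N$-th tensor power of $H_1$. When the abelian potential has an isolated
critical point, it is the Brieskorn lattice of this potential (theorem
\ref{hodge}). For polynomial single-trace $S$ it follows that finitely many
series in one eigenvalue and $\hbar$ generate the integrals (\ref{int}) for all
$N$ (corollary \ref{finite}).

One may ask whether other algebras of parameters give more. Theorem \ref{gauge}
answers this for the asymptotic expansions and for all finite-dimensional unital
superalgebras. The classes obtained on the compactified moduli spaces span
exactly the symmetric polynomials in the $\psi$-classes. Non-simple blocks and
the algebras $gl(p|q)$ contribute nothing. Thus the expansion defined in
\cite{B2} for an odd scalar product is identically $1$.

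After inverting $\hbar$, our argument is the localization of \cite{AB},\cite{BV};
see \cite{SZ} for supermanifolds. Localization of (\ref{int}) is announced in
\cite{B}, and the equivariant geometry of the case of associative algebras is
developed in \cite{B4}. Similar factorizations appear for cohomological Hall
algebras \cite{KS} and in the abelianization of quantum cohomology \cite{BCK}.
The additional step needed here is at $\hbar=0$, where the master equation forces
both Hessians in the off-diagonal directions to be invertible. Some questions
remain open. We do not compute the lattice at the points where $\Xi^2$ has a
single repeated eigenvalue, to which theorem \ref{main} reduces the single-trace
case. We do not study convergence of the integrals, nor algebras of parameters
without a unit.

The lattice is defined in section 1. Sections 2 and 3 construct the comparison
map and prove the main theorem. Section 4 deduces the variation of Hodge
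structures, and section 5 the formula for the integrals. Section 6 treats general
algebras of parameters.

\emph{Notations}. The ground field is $\mathbb{C}$. Vector spaces are
$\mathbb{Z}/2\mathbb{Z}$-graded, and $\pm$ stands for a Koszul sign. We write
$q(N)=gl_N\otimes\mathbb{C}[\epsilon]/(\epsilon^2-1)$ with $\epsilon$ odd, and
$otr(a+b\epsilon)=tr\,b$. In sections 1--5 the scalar product on $V$ is even and
$\dim V=(r_0|r_1)$. A solution is a series
$S=\sum\hbar^{2g+b-1}S_{g,b}$, where $S_{g,b}$ is a possibly infinite combination
of products of $b$ non-empty cyclic words. It is \emph{polynomial} if it has
finitely many terms, and \emph{single-trace} if $S_{g,b}=0$ for $b>1$. Replacing
cyclic words by odd traces gives a $q(N)$-invariant function $S_q$ on
$M_N=q(N)\otimes\Pi V$. By \cite{B} this substitution respects $\Delta$ and the
bracket; large $N$ is needed there only for its injectivity. So for every $N$
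\[
\hbar\Delta S_q+\tfrac12\{S_q,S_q\}=0 .
\]
The \emph{body} of a function is its value at zero odd coordinates, and its
\emph{odd degree} is its degree in the odd coordinates.

\section{The lattice $H_N$.}

Choose even linear coordinates $x^a$ and odd ones $\theta_a$ on $M_N$ with
$\Delta=\sum\partial^2/\partial x^a\partial\theta_a$. For an even function $A$,
\begin{equation}
e^{-A/\hbar}\,\hbar\Delta\,e^{A/\hbar}
=\hbar\Delta+\{A,\cdot\}+\hbar^{-1}\big(\hbar\Delta A+\tfrac12\{A,A\}\big).
\label{conj}
\end{equation}
Write $\Xi=\Lambda\epsilon$ with $\Lambda\in gl_N$, and put
\[
S_2=-\tfrac12\langle[\Xi,X],X\rangle,\quad I=\{S_2,\cdot\},\quad
h=\tfrac12\{S_2,S_2\},\quad S_\Lambda=S_q+S_2 .
\]
The vector field $I^2=\{h,\cdot\}$ is a non-zero constant multiple of
$X\mapsto[\Lambda^2,X]$. If $\zeta$ is the matrix of its action on the even
coordinates, then $h=\pm\sum\theta_a(\zeta x)^a$. Since $IS_q=0$ and
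$\Delta S_2=0$, we have
\begin{equation}
\hbar\Delta S_\Lambda+\tfrac12\{S_\Lambda,S_\Lambda\}=h . \label{eqme}
\end{equation}
Define
\begin{equation}
D=\hbar\Delta+\{S_\Lambda,\cdot\}
=e^{-S_\Lambda/\hbar}(\hbar\Delta-\hbar^{-1}h)\,e^{S_\Lambda/\hbar}. \label{D}
\end{equation}
This is the equivariant differential of \cite{B}, twisted by the Lagrangian.

Fix a decomposition $N=N_1+\dots+N_s$. Let $L=\prod GL_{N_a}$, let
$\mathfrak{l}$ be its Lie algebra, and let $\Lambda$ vary in $\mathfrak{l}$.
Denote its eigenvalues by $\lambda_i$. The product
\[
\delta=\prod(\lambda_i^2-\lambda_j^2),
\]
taken over the pairs $i<j$ belonging to different blocks, is an $L$-invariant
polynomial on $\mathfrak{l}$. We treat two cases in parallel.

(P) The solution $S$ is polynomial, $\mathcal{O}$ denotes polynomial functions,
and $K=\mathcal{O}(\mathfrak{l}\times M_N)^L[\delta^{-1}][\hbar]$.

(F) The solution $S$ is arbitrary, $\mathcal{O}$ denotes formal power series at
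the origin, and $K=\mathcal{O}(\mathfrak{l}\times M_N)^L[\delta^{-1}][[\hbar]]$.

In both cases taking $L$-invariants is exact on the complexes below, because the
Reynolds operator can be applied degree by degree.

\begin{proposition}
The operator $D$ is a differential on $K$.
\end{proposition}

\begin{proof}
By (\ref{eqme}), $D^2=\pm\{h,\cdot\}$. A function in $K$ is killed by the
infinitesimal conjugation of the pair $(\Lambda,X)$ by $\Lambda^2\in\mathfrak{l}$.
This conjugation does not move $\Lambda$, so $\{h,\cdot\}$ vanishes on $K$.
\end{proof}

For $s=1$ we have $\delta=1$, and we denote the complex by $K_N$ and its
cohomology by $H_N$. This is the lattice over the whole space of parameters. The
semi-infinite Hodge filtration on $H_N[\hbar^{-1}]$ is formed by the images of the
submodules $\hbar^pH_N$. The other complexes $K$ describe it near the matrices
with split spectrum.

\begin{proposition}
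\label{slice}In case (P), restriction to $\Lambda\in\mathfrak{l}$ identifies $K$
with the flat base change of $K_N$ from $\mathcal{O}(gl_N)^{GL_N}$ to
$\mathcal{O}(\mathfrak{l})^L[\delta^{-1}]$.
\end{proposition}

\begin{proof}
The same base change of $gl_N$ is the scheme of matrices together with a
factorization of the characteristic polynomial into monic factors of degrees
$N_a$, subject to $\delta\neq0$. These factors are pairwise coprime. Primary
decomposition therefore identifies this scheme with
$GL_N\times^L\{\Lambda\in\mathfrak{l}:\delta\neq0\}$. Multiply by $M_N$ and take
$GL_N$-invariant functions, which commutes with base change. Flatness holds
because $\mathcal{O}(\mathfrak{l})^L$ is free over $\mathcal{O}(gl_N)^{GL_N}$.
\end{proof}

\section{Integration over the off-diagonal blocks.}

There is an orthogonal decomposition $M_N=M'\oplus M''$, where
$M'=\prod M_{N_a}$ consists of the block diagonal matrices and $M''$ of the
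off-diagonal blocks. Let $(x',\theta')$ and $(z,\theta'')$ be the corresponding
coordinates, and write $\Delta=\Delta'+\Delta''$ and $h=h'+h''$. The number of the
coordinates $\theta''$ is even; call it $2m$. The group $L$ preserves their
product. We shall use two facts repeatedly.

(i) The restriction of $\zeta$ to the coordinates $z$ is invertible once $\delta$
is inverted. Indeed, its eigenvalues are non-zero multiples of the factors of
$\delta$.

(ii) The centre of $L$ fixes $\Lambda,x',\theta'$ and acts with non-zero weights on
$z,\theta''$. So a function of non-zero weight lies in the ideal $(z,\theta'')$.
In particular the first derivatives of $S_\Lambda$ along $M''$ vanish on $M'$.

Let $S'$ be the restriction of $S_\Lambda$ to $M'$. Define $K'$ in the same way as
$K$, with $M'$ in place of $M_N$, and put
\begin{equation}
D'=e^{-S'/\hbar}(\hbar\Delta'-\hbar^{-1}h')\,e^{S'/\hbar}
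=\hbar\Delta'+\{S',\cdot\}-(\Delta''S_\Lambda)|_{M'} . \label{Dprime}
\end{equation}
The second equality follows from (\ref{conj}), by restricting (\ref{eqme}) to $M'$
and using (ii). The first expression shows, as before, that $D'$ is a
differential on $K'$. The second shows that it does not involve $\hbar^{-1}$.

If $S$ is single-trace, then $S'$ is the sum of the Lagrangians of the blocks.
Each of these satisfies (\ref{eqme}), so the last term in (\ref{Dprime}) vanishes.
In this case $K'$ is the tensor product over $\mathbb{C}[\hbar]$ of the complexes
$K_{N_a}$, with $\delta$ inverted. In case (F) the tensor product is completed.

Define
\begin{equation}
\rho(\varphi)=\hbar^m\int d\theta''\,
\big(\varphi\,e^{(S_\Lambda-S')/\hbar}\big)\big|_{z=0}. \label{rho}
\end{equation}
By (ii), $S_\Lambda|_{z=0}-S'$ is at least quadratic in $\theta''$. So only the
terms of order at most $m$ of the exponential contribute, and $\rho$ maps $K$ to
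$K'$. Let $S^0$ be the reduction of $S_\Lambda$ modulo $\hbar$, and let $b$ be
the restriction to $M'$ of its Hessian with respect to $\theta''$. Then
\begin{equation}
\rho(\varphi)\equiv\pm\operatorname{Pf}(b)\cdot\varphi|_{M'}\pmod\hbar .
\label{rho0}
\end{equation}

Write $S_\Lambda=f+\nu$ and $S'=f'+\nu'$, where $f$ and $f'$ are the bodies. The
functions $\nu,\nu'$ are nilpotent. After inverting $\hbar$, multiplication by
$e^{\nu/\hbar}$ and by $e^{\nu'/\hbar}$ transforms $D$ and $D'$ into
\begin{equation}
\partial=\hbar\Delta+\{f,\cdot\}-\hbar^{-1}h,\qquad
\partial'=\hbar\Delta'+\{f',\cdot\}-\hbar^{-1}h' . \label{partial}
\end{equation}
This follows from (\ref{conj}) and (\ref{D}), since $\Delta f=\{f,f\}=0$. The map
$\rho$ is transformed into $\hbar^m\pi$, where
\[
\pi(\varphi)=\int d\theta''\,\varphi|_{z=0}.
\]
Under the odd Fourier transform of \cite{B}, $\partial$ is the twisted equivariant
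de Rham differential, and $\pi$ is the restriction of forms to the block diagonal
matrices.

\begin{lemma}
The map $\rho$ is a morphism of complexes.
\end{lemma}

\begin{proof}
Since $K'$ has no $\hbar$-torsion, it is enough to check that
$\pi\partial=\partial'\pi$. The terms of $\partial$ containing
$\partial/\partial\theta''$ are killed by the Berezin integral. The function $h''$
vanishes at $z=0$. The remaining terms restrict to $\partial'$, and they commute
with the integral over an even number of odd variables.
\end{proof}

\section{Factorization.}

\begin{theorem}
\label{main}For every solution $S$, in both cases (P) and (F), the map
$\rho:(K,D)\rightarrow(K',D')$ is a quasi-isomorphism. In particular, if $S$ is
single-trace, then over $\{\delta\neq0\}$ the complex $K$ is quasi-isomorphic to
$K_{N_1}\boxtimes\dots\boxtimes K_{N_s}$.
\end{theorem}

We prove this first after inverting $\hbar$ and then modulo $\hbar$. Both steps
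use the following observation.

\begin{lemma}
\label{lead}Let $C$ be a complex with an auxiliary grading taking finitely many
values. Suppose that its differential is $d_0+d_1$, where $d_0$ is homogeneous
and the components of $d_1$ have degrees either all greater or all smaller than
that of $d_0$. If $(C,d_0)$ is acyclic, so is $(C,d_0+d_1)$.
\end{lemma}

\begin{proof}
In the first case the lowest component of a cocycle is $d_0$-closed. Subtracting a
coboundary removes it and changes only the higher components. Repeat this
finitely many times. In the second case start from the highest component.
\end{proof}

\begin{proposition}
\label{generic}In case (P), $\rho$ is a quasi-isomorphism after inverting $\hbar$.
\end{proposition}

\begin{proof}
We show that the cone of $\pi$ is acyclic. In (\ref{partial}), multiplication by
$h$ raises the odd degree by one, and the other terms lower it by one. Grade the
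cone by the odd degree, shifted on $K'$ so that $\pi$ has degree one. By lemma
\ref{lead} it suffices to treat the differentials given by multiplication by $h$
and by $h'$.

We can do this before taking invariants. The source is then the tensor product,
over $\mathcal{O}(\mathfrak{l})[\delta^{-1}][\hbar^{\pm1}]$, of the complexes of
functions on $M'$ and on $M''$ with the differentials $h'$ and $h''$. By (i) the
functions $(\zeta z)^a$ form a system of linear coordinates. So the second factor
is the standard Koszul complex, and $\pi$ is a homotopy equivalence from it to
the ring of coefficients. Tensoring with the first factor and taking invariants
proves the claim.
\end{proof}

\begin{proposition}
\label{special}In both cases, $\rho$ is a quasi-isomorphism modulo $\hbar$.
\end{proposition}

\begin{proof}
Let $R$ be the noetherian ring of functions of $\Lambda,x',z$, with $\delta$
inverted. Let $w\in R$ be the body of $S^0$. Write $\partial'w$ and $\partial''w$
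for the columns of its derivatives with respect to $x'$ and to $z$.

Modulo $\hbar$, the differential $D$ is $Q=\{S^0,\cdot\}$. Its component of odd
degree $-1$ is the Koszul differential $\theta_a\mapsto\pm\partial w/\partial x^a$,
and its other components have positive degree. The same is true of $D'$, because
the last term of (\ref{Dprime}) is multiplication by an odd function. By
(\ref{rho0}), the lowest component of $\rho$ is
\begin{equation}
\operatorname{Kos}(R;\partial'w,\partial''w)\longrightarrow
\operatorname{Kos}(R/(z);\partial'w),\qquad
\varphi\mapsto\pm\operatorname{Pf}(b_0)\,\varphi|_{z=\theta''=0}, \label{kos}
\end{equation}
where $b_0$ is the body of $b$. Grade the cone so that (\ref{kos}) has degree
$-1$. By lemma \ref{lead} and exactness of invariants, it suffices to prove that
(\ref{kos}) is a quasi-isomorphism. This is a map of complexes of $R$-modules, so
we can check it at each prime ideal $\mathfrak{p}\subset R$.

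Equation (\ref{eqme}) gives $Q^2=\{h,\cdot\}$ on all functions, invariant or not.
Apply this to the coordinates $z$. We have $Qz^a=\pm\partial S^0/\partial\theta_a$,
so taking bodies yields
\begin{equation}
\zeta z=B'\,\partial'w+B''\,\partial''w . \label{key}
\end{equation}
Up to signs of rows and columns, the matrices $B'$ and $B''$ are the bodies of
$\partial^2S^0/\partial\theta''\partial\theta'$ and
$\partial^2S^0/\partial\theta''\partial\theta''$. In particular
$\det B''\equiv\pm\operatorname{Pf}(b_0)^2$ modulo $(z)$. By (ii), the entries of
$B'$ lie in $(z)$, and $\partial''w=Ez$ for some square matrix $E$ over $R$.

Suppose that some derivative of $w$ is not in $\mathfrak{p}$. Then the source of
(\ref{kos}) is acyclic at $\mathfrak{p}$. If $(z)\not\subset\mathfrak{p}$, the
target vanishes at $\mathfrak{p}$. If $(z)\subset\mathfrak{p}$, then the entries of
$\partial''w$ lie in $\mathfrak{p}$. So some entry of $\partial'w$ does not, and the
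target is acyclic too.

Suppose now that all derivatives of $w$ lie in $\mathfrak{p}$. Then
$(z)\subset\mathfrak{p}$, by (\ref{key}) and (i). We can write $B'\partial'w=Uz$,
where the entries of $U$ lie in the ideal generated by $\partial'w$. The module
$(z)/(z)^2$ is free over $R/(z)$ with basis $z$. Hence (\ref{key}) gives
$\zeta\equiv U+B''E$ modulo $(z)$, and so
\[
\zeta\equiv B''E\pmod{\mathfrak{p}} .
\]
By (i), both $B''$ and $E$ are invertible over $R_{\mathfrak{p}}$. Invertibility of
$E$ means that $\partial''w$ is a regular sequence generating $(z)R_{\mathfrak{p}}$.
Therefore restriction to $z=\theta''=0$ is a quasi-isomorphism of the Koszul
complexes at $\mathfrak{p}$. Invertibility of $B''$ means that
$\operatorname{Pf}(b_0)$ is a unit at $\mathfrak{p}$. This finishes the proof.
\end{proof}

\begin{proof}[Proof of theorem \protect\ref{main}]
Let $C$ be the cone of $\rho$. It has no $\hbar$-torsion, and $C/\hbar C$ is acyclic
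by proposition \ref{special}. In case (F), $C$ is $\hbar$-adically complete, so it
is acyclic. In case (P), multiplication by $\hbar$ is bijective on $H(C)$, while
$H(C)[\hbar^{-1}]=0$ by proposition \ref{generic}. So $H(C)=0$. The last assertion
follows from the description of $K'$ in section 2.
\end{proof}

\begin{remark}
The super Morita equivalence of \cite{B} identifies $gl(N|N)\otimes\Pi V$ with
$q(N)\otimes\Pi(V\otimes q(1))$. So the theorem also applies to an odd scalar
product, with $\Xi\in q(N)\subset gl(N|N)$.
\end{remark}

\section{The variation of semi-infinite Hodge structures.}

From now on all $N_a$ are equal to $1$. So $\Lambda$ is diagonal, $M'=M_1^N$ and
$h'=0$. By proposition \ref{slice}, in case (P) the module $H=H(K)$ is the
pull-back of $H_N$ to the space of generic eigenvalues.

The body of $M_1$ is an ordinary vector space of dimension $r_0+r_1$. Let
$w_1(x,\lambda)$ be the restriction to it of $S^0$ for $N=1$, and let
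$W(x_1,\dots,x_N;\lambda,\hbar)$ be the body of $S'$. Since $S_{0,1}$ consists of
single traces,
\[
W\equiv\sum_{i=1}^N w_1(x_i,\lambda_i)\pmod\hbar .
\]
The \emph{Brieskorn lattice} of $W$ is the top cohomology of the complex of forms
in $x_1,\dots,x_N$ with the differential $\hbar d+dW\wedge$.

\begin{theorem}
\label{hodge}(a) The module $H[\hbar^{-1}]$ has a flat connection $\nabla$ over the
space of generic eigenvalues, and the operators $\hbar\nabla_{\partial/\partial\lambda_i}$
act on the lattice $H$. The map $\delta^{-r_0}\rho$ identifies $\nabla$ with the
Gauss-Manin connection of the abelian model $K'$.

(b) In case (F), suppose that $w_1(x,0)$ has an isolated critical point at the
origin, with Milnor number $\mu$. Then $H$ is even and free of rank $\mu^N$ over
$\mathbb{C}[[\lambda]][\delta^{-1}][[\hbar]]$. The map
\[
\varphi\mapsto\delta^{-r_0}\cdot\operatorname{body}(\rho(\varphi))\,dx_1\cdots dx_N
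\]
is a horizontal isomorphism from $H$ to the Brieskorn lattice of $W$.
\end{theorem}

\begin{proof}
(a) Since $h'=0$, we have $D'=e^{-S'/\hbar}\hbar\Delta'e^{S'/\hbar}$. The Gauss-Manin
operators
\[
e^{-S'/\hbar}\,\hbar\frac{\partial}{\partial\lambda_i}\,e^{S'/\hbar}
=\hbar\frac{\partial}{\partial\lambda_i}+\frac{\partial S'}{\partial\lambda_i}
\]
preserve $K'$ and commute with $D'$ and with each other. Transport them by the
isomorphism $\delta^{-r_0}\rho$ given by theorem \ref{main}.

(b) The derivatives in $x$ of $\sum w_1(x_i,\lambda_i)$ form a regular sequence. The
quotient by them, the Jacobian ring, is free of rank $\mu^N$ over
$\mathbb{C}[[\lambda]][\delta^{-1}]$. By lemma \ref{lead}, taking the body is a
quasi-isomorphism from $K'/\hbar K'$ to this ring. By completeness, $H(K')$ is even
and free, and its reduction modulo $\hbar$ is the Jacobian ring. The same argument
applies to the Brieskorn lattice of $W$.

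For an odd $\varphi\in K'$ with linear part $\sum v^a\theta'_a$, the body of
$D'\varphi$ is $\pm\sum(\hbar\,\partial_av^a+v^a\partial_aW)$. So taking the body maps
$H(K')$ to the Brieskorn lattice. This map is horizontal, and it is an isomorphism
modulo $\hbar$, hence an isomorphism. Compose it with $\delta^{-r_0}\rho$.
\end{proof}

If in (b) the potential $W$ does not depend on $\hbar$, the higher residue pairing
of \cite{Sa} polarizes this variation. The factor $\delta^{-r_0}$ is chosen so that
$\nabla$ is the connection satisfied by the integrals (\ref{int}); see
(\ref{period}) below.

\section{Asymptotic expansions.}

Assume, as in \cite{B2}, that $S_{0,1}$ starts with cubic terms. Give $X$ weight
one and $\hbar$ weight two. Then $S_q/\hbar$ has positive weight, and we work in the
completion with respect to this weight, with coefficients in $\mathbb{C}(\lambda)$.

A \emph{propagator} is an even second order operator $P$ with constant coefficients
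such that $[I,P]=\Delta$. Put $\langle\Psi\rangle_P=(e^{\hbar P}\Psi)(0)$.

\begin{lemma}
\label{prop}We have $\langle(\hbar\Delta+I)\Phi\rangle_P=0$ for every $\Phi$. If
$(\hbar\Delta+I)\Psi=0$, then $\langle\Psi\rangle_P$ does not depend on $P$.
\end{lemma}

\begin{proof}
The first claim follows from $e^{\hbar P}(\hbar\Delta+I)=Ie^{\hbar P}$, since $I$
vanishes at the origin. Let $P_0,P_1$ be two propagators. Contracting $P_0$ with the
symplectic form gives an odd linear operator $\widetilde I$ with
$[I,\widetilde I]=1$. Extended as a derivation, it satisfies $[I,\widetilde I]=2$ on
symmetric two-tensors. As $P_1-P_0$ is killed by $I$, we get $P_1-P_0=[I,Y]$ for an
odd operator $Y$ with constant coefficients. It commutes with $\Delta$ in the graded
sense. For $P_t=P_0+t(P_1-P_0)$ we find
\[
\frac{d}{dt}\langle\Psi\rangle_{P_t}
=\hbar\langle[\hbar\Delta+I,Y]\Psi\rangle_{P_t}
=\hbar\langle(\hbar\Delta+I)Y\Psi\rangle_{P_t}=0 .
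\]
\end{proof}

Let $\mathcal{L}$ be an $I^2$-invariant Lagrangian subspace on which $S_2$ is
non-degenerate. Write $\langle\cdot\rangle_{\mathcal{L}}$ for the normalized Gaussian
integral over $\mathcal{L}$ with the weight $e^{S_2/\hbar}$. Since $h|_{\mathcal{L}}=0$,
integration by parts and (\ref{conj}) give
$\langle(\hbar\Delta+I)\Phi\rangle_{\mathcal{L}}=0$. For quadratic $\Phi$ this says
that the covariance of the integral is a propagator.

The subspace used in \cite{B2} is $\mathcal{L}_N=gl_N\epsilon\otimes\Pi V$, and the
normalized expansion of (\ref{int}) is
\[
Z_N=\langle e^{S_q/\hbar}\rangle_{\mathcal{L}_N}.
\]
By \cite{B2},\cite{B3}, $\log Z_N$ is the generating function, in all genera, of the
integrals of products of $\psi$-classes over the cycles defined by $S$ on the
Kontsevich compactification.

\begin{theorem}
\label{formula}For every $S$ as above there is a non-zero constant $c$ such that
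\[
Z_N=\frac{c\,\big\langle\rho(1)\,e^{S_q/\hbar}\big\rangle_{\mathcal{L}_1^N}}
{\prod_{i<j}(\lambda_i-\lambda_j)^{r_0}(\lambda_i+\lambda_j)^{r_1}},
\]
where $S_q$ is restricted to the diagonal matrices.
\end{theorem}

\begin{proof}
Let $\mathcal{L}'$ be the sum of $\mathcal{L}_1^N\subset M'$ and the odd part of $M''$.
It is Lagrangian and $I^2$-invariant. The odd part of $M''$ consists of the
off-diagonal parts of $gl_N\otimes\Pi V_0$ and $gl_N\epsilon\otimes\Pi V_1$. On these,
$S_2$ pairs the $(i,j)$ entry with the $(j,i)$ entry, with coefficients proportional to
$\lambda_i-\lambda_j$ and $\lambda_i+\lambda_j$ respectively. So $S_2$ is
non-degenerate on $\mathcal{L}'$, and its Pfaffian in $\theta''$ is a non-zero multiple
of the stated denominator.

The function $e^{S_q/\hbar}$ is killed by $\Delta$ and by $I$. By lemma \ref{prop},
$Z_N=\langle e^{S_q/\hbar}\rangle_{\mathcal{L}'}$. Now integrate over $\theta''$ first
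and use (\ref{rho}).
\end{proof}

The off-diagonal part of the Gaussian integral $\int_{\mathcal{L}_N}e^{S_2/\hbar}$ is
proportional to $\prod_{i<j}(\lambda_i+\lambda_j)^{r_1-r_0}$. Therefore, up to a
constant and a power of $\hbar$, the unnormalized expansions satisfy
\begin{equation}
\int_{\mathcal{L}_N}e^{S_\Lambda/\hbar}
=\int_{\mathcal{L}_1^N}\delta^{-r_0}\rho(1)\,e^{S'/\hbar}. \label{period}
\end{equation}
Thus (\ref{int}) is a period of the section $1$ of the variation $(H,\nabla)$.

\begin{corollary}
\label{finite}Let $S$ be polynomial and single-trace. There are finitely many series
$z_1(\lambda,\hbar),\dots,z_k(\lambda,\hbar)$, satisfying a first order linear
differential system in $\lambda$ with rational coefficients, such that for every $N$
\[
Z_N=\sum_{a_1,\dots,a_N}R_{a_1\dots a_N}(\lambda_1,\dots,\lambda_N,\hbar)\,
z_{a_1}(\lambda_1,\hbar)\cdots z_{a_N}(\lambda_N,\hbar)
\]
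with rational functions $R_{a_1\dots a_N}$.
\end{corollary}

\begin{proof}
By (\ref{partial}), $H_1\otimes\mathbb{C}(\lambda,\hbar)$ is the twisted de Rham
cohomology of a polynomial on an affine space. It is finite-dimensional by Bernstein's
theorem on holonomic modules \cite{Be}. Let $\varphi_1,\dots,\varphi_k$ be cocycles
representing a basis, and put
$z_a=\langle\varphi_ae^{S_q/\hbar}\rangle_{\mathcal{L}_1}$.

We have $D=e^{-S_q/\hbar}(\hbar\Delta+I)e^{S_q/\hbar}$. So by lemma \ref{prop} the
functional $\varphi\mapsto\langle\varphi e^{S_q/\hbar}\rangle$ kills coboundaries.
Differentiation in $\lambda$ replaces $\varphi_a$ by the cocycle
$\nabla\varphi_a+\frac{r_0-r_1}{2\lambda}\varphi_a$, where the second term comes from
the normalization. This gives the differential system.

Finally, $\rho(1)$ is a cocycle of $K'$. By the K\"unneth formula over
$\mathbb{C}(\lambda_1,\dots,\lambda_N,\hbar)$, it is cohomologous to a combination of
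the products $\varphi_{a_1}\cdots\varphi_{a_N}$. Apply theorem \ref{formula}.
\end{proof}

\begin{example}
Let $V$ be a purely even symmetric Frobenius algebra and let $S$ be its cubic
potential. At $z=0$ the Lagrangian is quadratic in $\theta''$, and (\ref{rho}) gives
\[
\rho(1)=\mathrm{const}\cdot\prod_{i<j}\det\nolimits_V\big(a\mapsto u_ia-au_j\big),
\qquad u_i=x_i+c\lambda_i\cdot1\in V ,
\]
where $c\neq0$ depends on the normalization of $S$. For $V=\mathbb{C}$ this is the
Vandermonde determinant, and (\ref{period}) is the determinantal formula of \cite{K1}.
\end{example}

\section{Other algebras of parameters.}

Let $B$ be a finite-dimensional unital superalgebra with an even or odd trace $\tau$,
such that the pairing $\tau(ab)$ is non-degenerate. Let $C=\sum e_i\otimes e^i$ be the
inverse of this pairing, and put
\[
T(x)=\sum\pm e_ixe^i,\qquad u=\sum\pm e_iT(e^i).
\]
The map $T$ goes back to \cite{Hi}. As in \cite{B3}, assume that $T(1)=0$, which means
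that all left multiplications have supertrace zero. Let $I$ now be an odd derivation
of $B$ with $\tau\circ I=0$. Suppose that there is an odd self-adjoint operator
$\widetilde I$ with $[I,\widetilde I]=1$, and put $P=(\widetilde I\otimes1)C$. Then
$I(P)=C$.

We recall the cocycle defined by these data in \cite{B2},\cite{B3}; it extends the
second construction of \cite{K2}. A vertex of a stable ribbon graph $G$ has a genus
$\gamma$, and its flags are arranged in $b$ cycles. It carries the tensor
\[
\alpha_\gamma(x_1,\dots,x_b)=\pm\tau\big(x_1T(x_2)\cdots T(x_b)u^\gamma\big),
\]
where $x_j$ is the product of the arguments along the $j$-th cycle. This is the
amplitude of a surface of genus $\gamma$ with $b$ boundary circles in the open
topological field theory of $B$, see \cite{LP}. Contracting two arguments with $C$
gives the amplitude of the glued surface. The weight $\omega(G)$ is the contraction of
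the vertex tensors with one copy of $P$ for each edge. The coboundary of a cochain is
the signed sum of its values on the graphs $G/e$.

The cochain $\omega$ is closed. For $2g-2+n>0$ it defines a class $\omega_{g,n}(B,I)$
on the Kontsevich compactification, with coefficients in the sign local system when
$\tau$ is even. We use the following computation from \cite{B3}. For $B=q(N)$ and
$I=[\Lambda\epsilon,\cdot]$ with $\Lambda$ diagonal and generic, $\omega_{g,n}$ equals,
up to a non-zero normalizing constant,
\begin{equation}
\Psi_{g,n}(\Lambda^{-1})=\sum_{d_1,\dots,d_n}\ \prod_{i=1}^n
(2d_i-1)!!\;tr(\Lambda^{-2d_i-1})\,\psi_i^{d_i}. \label{psi}
\end{equation}

\begin{lemma}
\label{higman}Suppose that $B$ is not a product of two non-zero algebras and is not
simple. Then $\alpha_\gamma(x_1,\dots,x_b)=0$ whenever $2\gamma+b\geq3$.
\end{lemma}

\begin{proof}
Let $J$ be the radical. The ideal $J^\perp$ is annihilated by $J$ on both sides, so it
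is a semisimple bimodule. A complement to $J\cap J^\perp$ in it is an ideal which embeds
in $B/J$. This ideal is semisimple and has a unit, so it is a direct factor of $B$. By
our hypothesis it is zero, that is, $J^\perp\subset J$.

Up to sign, $\tau(T(x)y)$ is the supertrace of the operator $a\mapsto yax$. This
operator is nilpotent if $x$ or $y$ lies in $J$. Hence $T(B)\subset J^\perp$ and
$T(J)=0$. It follows that $T(x)T(x')=0$, which settles the case $b\geq3$. It also
follows that the operator $a\mapsto T(a)x$ has square zero. Its supertrace is
$\pm\tau(ux)$, so $u=0$. This settles the case $\gamma\geq1$.
\end{proof}

\begin{theorem}
\label{gauge}If $\tau$ is even, all the classes $\omega_{g,n}(B,I)$ vanish. If $\tau$ is
odd, $\omega_{g,n}(B,I)$ is a linear combination of classes $\Psi_{g,n}(y)$, with one
matrix $y$ for each block of $B$ isomorphic to some $q(N)$. As $(B,I)$ varies, these
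classes span exactly the symmetric polynomials in $\psi_1,\dots,\psi_n$.
\end{theorem}

\begin{proof}
First, the class does not depend on $\widetilde I$; compare \cite{B3}. As in lemma
\ref{prop}, two choices satisfy $P_1-P_0=I(Y)$. Let $\omega_t$ be the cochain defined by
$P_t$. Let $\eta_t(G)$ be the sum, over the edges $e$, of the contractions with $Y$ on
$e$ and $P_t$ on the other edges. Since $I$ kills the vertex tensors, applying $I$ to
the edge tensors of $\eta_t(G)$ gives zero. The terms in which $I$ acts on $Y$ add up to
$\frac{d}{dt}\omega_t(G)$. In each other term one propagator is replaced by $C$, which
contracts its edge. So $\frac{d}{dt}\omega_t$ is, up to sign, the coboundary of $\eta_t$.

The blocks of $B$ are mutually orthogonal, and they are preserved by $I$ because a
derivation kills central idempotents. Put $\xi=\widetilde I(1)$. Since $I(1)=0$, we have
$I\xi=1$. The operator
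\[
a\mapsto\tfrac12\big(\xi a+(-1)^{\overline a}a\xi\big)
\]
is odd and self-adjoint, and its commutator with $I$ is $1$. Use it in place of
$\widetilde I$. It preserves the blocks, and the graphs are connected, so $\omega$ is now
a sum over the blocks. Each edge carries $C$ with $\xi$ inserted on one of its two sides.
Contracting all the edges, we get for a graph of type $(g,n)$ with $E$ edges
\begin{equation}
\omega(G)=2^{-E}\sum\pm\,\alpha_g(\xi^{k_1},\dots,\xi^{k_n}). \label{xi}
\end{equation}
The sum is over the choices of a side for each edge, and $k_j$ is the number of the
chosen sides which lie on the $j$-th face. By lemma \ref{higman}, a non-simple block
contributes zero.

A simple block is $gl(p|q)$ if $\tau$ is even, and $q(N)$ if $\tau$ is odd. In both cases
$T(x)$ is proportional to $\tau(x)\cdot1$ and $u$ is a scalar. So the amplitude in
(\ref{xi}) is proportional to $\prod_j\tau(\xi^{k_j})$. For $gl(p|q)$ every factor
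vanishes. Indeed, odd powers of $\xi$ are odd, positive even powers are supercommutators,
and $\tau(1)=\tau(I\xi)=0$.

For $q(N)$, rescaling $\tau$ multiplies $\omega_{g,n}$ by a constant, so we may take
$\tau=otr$. Write $\xi=\frac12y\epsilon$. Then (\ref{xi}) is a polynomial in the numbers
$tr\,y^{2d+1}$, whose coefficients are cochains independent of $N$. For
$I=[\Lambda\epsilon,\cdot]$ we can take $y=\Lambda^{-1}$, and the class is given by
(\ref{psi}). The odd power sums are algebraically independent for large $N$. So the
coefficients of this polynomial are cocycles, their classes are the coefficients of
$\Psi_{g,n}$, and the formula holds for every $y$. These coefficients are non-zero
multiples of the monomial symmetric polynomials in the $\psi$-classes, which proves the
last assertion.
\end{proof}

\begin{corollary}
Let the scalar product on $V$ be odd. For every solution $S$ without linear and quadratic
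terms in $S_{0,1}$, the normalized asymptotic expansion of the $gl(N|N)$-integral of
\cite{B2} is equal to $1$.
\end{corollary}

\begin{proof}
By theorem 1 of \cite{B2}, its logarithm is the pairing of the graph cycle defined by $S$
with the cocycle $\omega$ of $(gl(N|N),[\Xi,\cdot])$. The trace on $gl(N|N)$ is even, so
this cocycle is a coboundary.
\end{proof}

\begin{remark}
This cancellation is of the kind found in \cite{PS}. It concerns only the expansion at
$X=0$. The lattice $H_N$, and its periods at other critical points, need not be trivial.
\end{remark}

\end{document}
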